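# A short proof of Suzuki's theorems on non-unital reduced crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki extended the simplicity and trace theorems of Breuillard–Kalantar–Kennedy–Ozawa to reduced twisted crossed products of non-unital C\*-algebras. We deduce both extensions from one norm estimate, which is Powers averaging with arbitrary coefficients, and we prove this estimate from textbook facts. The argument treats twisted actions directly, uses no injective envelopes or von Neumann algebra theory, and relaxes the hypothesis of the trace theorem.

## 1. Introduction

Throughout, $\Gamma$ is a discrete group with amenable radical $R$, and $(\alpha,u)$ is a twisted action of $\Gamma$ on a nonzero C\*-algebra $A$. We write $B=A\rtimes_{r,\alpha,u}\Gamma$. The canonical conditional expectations of $B$ onto $A$ and onto $A\rtimes_{r,\alpha,u}R$ are $E$ and $E_R$. No countability or separability is assumed.

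A *trace* is a lower semicontinuous tracial weight. It is *proper* if it is nonzero and densely defined. An element of $A$ is *full* if it generates $A$ as a closed ideal. A positive contraction $a_0$ is *completely full* if $f(a_0)$ is full for every $f\in C_0(0,1]_+$ with $f(1)>0$.

**Theorem A** ([S, Main Theorem 1]). *Suppose that $\Gamma$ is C\*-simple and that $A$ has a completely full element. Then $B$ is simple if and only if $A$ has no invariant closed ideals other than $0$ and $A$.*

Let $\tau$ be a proper trace on $B$. Put $\|x\|_\tau=\tau(x^*x)^{1/2}$ and $\operatorname{Her}(a)=\overline{aAa}$. Suzuki's set $\mathcal I(\alpha,\tau|_A)$ consists of the positive contractions $a$ in the Pedersen ideal $\operatorname{Ped}(A)$ such that, for each $s\in\Gamma$, some bounded sequence $(v_n)$ in $A$ satisfies
$$
\begin{gathered}
v_nav_n^*\in\operatorname{Her}(\alpha_s(a)),\\
\|a^{1/2}v_n^*v_na^{1/2}-a\|_\tau\to0,\qquad
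\|v_nav_n^*-\alpha_s(a)\|_\tau\to0.
\end{gathered}\tag{1}
$$
We use a simpler condition. Call $a\in A_+$ *balanced* if $\tau(a)<\infty$ and
$$
\nu(\alpha_s(a))=\nu(a)\quad\text{for all }s\in\Gamma\text{ and all traces }\nu\le\tau|_A\text{ on }A.
$$

**Theorem B.** *If the balanced elements generate $A$ as a closed ideal, then $\tau=\tau\circ E_R$. In particular, this holds if $1$ lies in the strict closure of $\mathcal I(\alpha,\tau|_A)$.*

The second sentence is [S, Main Theorem 2]. In Section 6 we deduce Suzuki's corollary on uniqueness of traces and his Main Theorem 3 on locally compact groups.

### Previous proofs

For unital $A$, simplicity was proved by de la Harpe and Skandalis [HS] for Powers groups. The unital simplicity and trace theorems for general groups go back to Breuillard, Kalantar, Kennedy and Ozawa [BKKO], building on [KK]. Bryder and Kennedy [BK] proved the twisted versions.

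Haagerup [H] and Kennedy [K] showed that C\*-simplicity is equivalent to Powers' averaging property, and [BK] established that property for unital twisted crossed products over C\*-simple groups. Averaging with coefficients in a unital algebra is studied in [AU] and, recently, in [AKN].

For the non-unital theorems I know of no proof other than Suzuki's. It removes the twist by the Packer–Raeburn stabilization theorem and then works in $(A\otimes C(\partial_F\Gamma))\rtimes_r\Gamma$, where $\partial_F\Gamma$ is the Furstenberg boundary.

- For simplicity, it uses the injectivity and rigidity of $C(\partial_F\Gamma)$, Arveson's extension theorem, the Kalantar–Kennedy theorem, and the analysis of ideals in [BKKO, Lemma 7.3].
- For traces, it uses Furman's theorem [F] and extensions of $\tau$ to hereditary subalgebras of the enlarged crossed product.
- To verify (1) in applications, it uses comparison of projections in a von Neumann algebra.

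### What is new

We replace these steps by Proposition 1 and two short arguments inside $B$. The estimate in Proposition 1 allows the terms of a Powers average to be modified *independently of one another*.

For simplicity, we modify each term so that its part in $A$ acts almost as a unit. For traces, we choose each term to maximize its pairing with $\tau$. The resulting supremum is itself a trace on $A$ (Lemma 3), and this removes the need for comparison theory.

The scalar form of Proposition 1 is known: see [H, Theorems 4.3 and 4.5] and [K]. We include a proof so that none of the difficulty is left in a citation. It condenses ideas from [G, F, KK, BKKO, H].

## 2. Conventions and elementary facts

**The crossed product.** Represent $A$ faithfully and nondegenerately on a Hilbert space $H$. On $H\otimes\ell^2\Gamma$, put
$$
a(\xi\otimes\delta_t)=\alpha_{t^{-1}}(a)\xi\otimes\delta_t,\qquad
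U_g(\xi\otimes\delta_t)=u(t^{-1}g^{-1},g)\xi\otimes\delta_{gt}. \tag{2}
$$
Then $B$ is the closed span of the $A$-bimodules $B_g=AU_g$. The $U_s$ are unitary multipliers of $B$, with
$$
U_saU_s^*=\alpha_s(a),\qquad U_sB_gU_s^*=B_{sgs^{-1}}.
$$
The expectation $E$ is faithful and equivariant, and it vanishes on $B_g$ for $g\ne e$. The expectation $E_R$ is the identity on $B_g$ for $g\in R$ and vanishes on the other $B_g$. An approximate unit of $A$ is also one for $B$.

**Traces.** We use the following standard facts ([D, §6.1] and [P, §§5.2, 5.6]). For any trace $\nu$, the set $\{z:\nu(z^*z)=0\}$ is a closed ideal. For a proper trace $\tau$ on $B$, put
$$
\mathfrak m=\operatorname{span}\{x\in B_+:\tau(x)<\infty\}.
$$

- The space $\mathfrak m$ is an algebraic ideal of the multiplier algebra $M(B)$, and $\tau$ extends linearly to it.
- For $x\in\mathfrak m$, the functional $y\mapsto\tau(xy)=\tau(yx)$ on $M(B)$ is bounded. Its norm is at most $\tau(x)$ if $x\ge0$.
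- We have $\operatorname{Ped}(A)\subset\operatorname{Ped}(B)\subset\mathfrak m$. In particular, $A$ has an approximate unit of positive contractions in $\mathfrak m$.
- For $a\in\operatorname{Ped}(A)_+$, the trace $\tau$ is bounded on $\operatorname{Her}(a)$.

**Normalizing a row.** Given $z_1,\dots,z_k\in A$ and $\theta>0$, put
$$
\begin{gathered}
c=\sum_jz_jz_j^*,\qquad v_j=(c+\theta)^{-1/2}z_j\in A,\\
h=\sum_jv_jv_j^*=c(c+\theta)^{-1},\qquad \Phi(y)=\sum_jv_jyv_j^*.
\end{gathered}\tag{3}
$$
Since $0\le h\le1$, the map $\Phi$ is a contraction on $B$. It preserves every $B_g$ and every algebraic ideal. Also $hz_j\to z_j$ as $\theta\to0$, because
$$
\|(1-h)z_j\|^2\le\|\theta^2c(c+\theta)^{-2}\|\le\theta .
$$

## 3. The averaging estimate

**Proposition 1.** *Let $F\subset\Gamma\setminus\{e\}$ be finite. Suppose that $\Gamma$ is C\*-simple, or that $F=\{g\}$ with $g\notin R$. For every $\varepsilon>0$ there are $s_1,\dots,s_n\in\Gamma$ such that*
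$$
\Big\|\frac1n\sum_{i=1}^n\sum_{g\in F}b_{i,g}\Big\|\le\varepsilon\max_{i,g}\|b_{i,g}\|
\qquad\text{for all }b_{i,g}\in B_{s_igs_i^{-1}}.
$$

By Zorn's lemma, fix a minimal nonempty weak\*-compact convex set $K$ of means on $\Gamma$ that is invariant under left translation. The stabilizer of each point of $K$ is amenable, since it acts freely on $\Gamma$ and preserves a mean.

**Lemma 2.** *Let $Y$ be a $\Gamma$-set and $\kappa:Y\to K$ an equivariant map. Let $V\subset K$ be an open neighbourhood of an extreme point $m$, and let $P$ be the projection of $\ell^2Y$ onto $\ell^2(\kappa^{-1}V)$. Let $\Omega$ be a nonempty weak\*-compact convex set of states on $\mathbb B(\ell^2Y)$, invariant under conjugation by $\Gamma$. Then some $\omega\in\Omega$ satisfies $\omega(P)=1$, and hence $\omega(T)=\omega(PTP)$ for all $T$.*

*Proof.* A state $\omega$ defines a Radon probability measure $\mu_\omega$ on $K$ by $\int f\,d\mu_\omega=\omega(f\circ\kappa)$ for $f\in C(K)$. The map sending $\omega$ to the barycentre of $\mu_\omega$ is continuous, affine and equivariant. By minimality it maps $\Omega$ onto $K$.

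Choose $\omega$ mapping to $m$. A probability measure whose barycentre is extreme is a point mass [Ph, Proposition 1.4], so $\mu_\omega=\delta_m$. A continuous $f\le1_V$ with $f(m)=1$ now shows that $\omega(P)=1$. The last assertion follows from Cauchy–Schwarz. ∎

*Proof of Proposition 1.*

**Step 1: some extreme point of $K$ is moved by every $g\in F$.**

The kernel of the action on $K$ is amenable and normal. Thus an element $g\notin R$ acts nontrivially on $K$, and by Krein–Milman it moves an extreme point.

Now let $\Gamma$ be C\*-simple, and suppose the claim fails. Then the set $X$ of extreme points is a finite union of relatively closed fixed-point sets, and one of them has nonempty interior in $X$. So there are $g\in F$, $m\in X$ and an open $V\ni m$ such that $g$ fixes $V\cap X$ pointwise.

Let $Y=\Gamma m\subset X$, and let $\kappa$ be the inclusion. Since the stabilizer of $m$ is amenable, the permutation representation $\pi$ on $\ell^2Y$ extends to $C_r^*(\Gamma)$ [BHV, Appendices F and G]. The extension is faithful by simplicity. Hence the canonical trace of $C_r^*(\Gamma)$ extends to a state on $\mathbb B(\ell^2Y)$, and
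$$
\Omega=\{\text{states }\omega:\ \omega(\pi(s))=0\text{ for all }s\ne e\}
$$
is nonempty. It is also compact, convex and invariant. Since $P\pi(g)P=P$, Lemma 2 gives $\omega\in\Omega$ with $\omega(\pi(g))=1$, a contradiction.

**Step 2: scalar averaging.** Let $\lambda$ be the left regular representation, and put
$$
x=\sum_{g\in F}(\lambda_g+\lambda_g^*),\qquad C=\operatorname{conv}\{\lambda_sx\lambda_s^*:s\in\Gamma\}.
$$
We claim that $\gamma=\inf_{y\in C}\|y\|$ is zero. Suppose that $\gamma>0$.

Each $y\in C$ is self-adjoint with nonnegative matrix entries. Thus $|\langle y\xi,\xi\rangle|\le\langle y|\xi|,|\xi|\rangle$, and $\|y\|=\max\operatorname{sp}(y)$. By Hahn–Banach, a nonzero real functional $\omega$ on $\mathbb B(\ell^2\Gamma)_{sa}$ satisfies $\sup_D\omega\le\inf_C\omega$, where $D$ is the open convex set $\{y:\max\operatorname{sp}(y)<\gamma\}$. Since $D$ contains the negative cone, $\omega$ is positive. Normalizing it gives a state with $\omega\ge\gamma$ on $C$. The set $\Omega$ of all such states is compact, convex and invariant.

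By Step 1, some extreme point $m$ has an open neighbourhood $V$ with $gV\cap V=\emptyset$ for all $g\in F$. Apply Lemma 2 with $Y=\Gamma$ and $\kappa(s)=sm$. Here $PxP=0$, so some $\omega\in\Omega$ has $\omega(x)=0$. This contradicts $x\in C$.

Thus $\gamma=0$. Taking rational weights and allowing repetitions, we find $y=\frac1n\sum_i\lambda_{s_i}x\lambda_{s_i}^*$ with $\|y\|\le\varepsilon$.

**Step 3: arbitrary coefficients.** We use the standard pointwise majorization. For $\xi=\sum_t\xi_t\otimes\delta_t\in H\otimes\ell^2\Gamma$, let $|\xi|=(\|\xi_t\|)_t\in\ell^2\Gamma$. By (2), each $b\in B_g$ satisfies $|b\xi|\le\|b\|\,\lambda_g|\xi|$ pointwise. Therefore
$$
\Big|\frac1n\sum_{i,g}b_{i,g}\,\xi\Big|\le\big(\max_{i,g}\|b_{i,g}\|\big)\,y|\xi| .
$$
Taking $\ell^2$-norms finishes the proof. ∎

## 4. Proof of Theorem A

If $I\ne0,A$ is an invariant closed ideal, the closed span of the spaces $IU_g$ is a nonzero ideal of $B$. It is proper, because $E$ maps it into $I$.

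Conversely, suppose there is no such $I$, and let $J$ be a nonzero closed ideal of $B$. Let $a_0$ be completely full. Choose $f_1,f_2\in C_0(0,1]_+$ with $f_1(1)>0$ and $f_1f_2=f_1$, and put $d=f_1(a_0)$ and $a=f_2(a_0)$. Then
$$
d\text{ is full},\qquad da=d.
$$
It suffices to prove that $d\in J$, since then $A\subset J$ and $J=B$.

The set $E(J)$ is a nonzero invariant algebraic ideal of $A$, so it is dense. Choose $x\in J$ with $\|E(x)-a\|<1/4$. Approximating $x-E(x)$, we find a finite set $F\subset\Gamma\setminus\{e\}$ and $b_g\in B_g$ with
$$
\Big\|x-a-\sum_{g\in F}b_g\Big\|<\frac14 .
$$
Take $s_1,\dots,s_n$ from Proposition 1, with $\varepsilon$ so small that $\varepsilon\|b_g\|\le1/4$ for all $g\in F$.

Fix $\eta>0$. For each $i$, the element $\alpha_{s_i}(d)$ is full. So there are finitely many $z_j\in A\alpha_{s_i}(d)$ and $y_j\in A$ with $\|d-\sum_jz_jy_j\|<\eta$. Form $h_i$ and $\Phi_i$ from these $z_j$ as in (3), with $\theta$ so small that $\|d-h_id\|<\eta$. Define
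$$
T_i(y)=\Phi_i(U_{s_i}yU_{s_i}^*),\qquad T=\frac1n\sum_iT_i .
$$
Each $T_i$ is a contraction that preserves $J$ and maps $B_g$ into $B_{s_igs_i^{-1}}$. By Proposition 1,
$$
\|T(x)-T(a)\|\le\frac14+\Big\|\frac1n\sum_{i,g}T_i(b_g)\Big\|\le\frac12 .
$$
Since $z_j\alpha_{s_i}(a)=z_j$, we have $T_i(a)=h_i$, and therefore $\|d-T(a)d\|<\eta$.

Let $q:B\to B/J$ be the quotient map. As $q(T(x))=0$,
$$
\|q(d)\|\le\eta+\|q(T(a))\|\,\|q(d)\|\le\eta+\tfrac12\|q(d)\| .
$$
Since $\eta$ was arbitrary, $d\in J$. ∎

## 5. Proof of Theorem B

Let $S_g$ be the set of contractions in $B_g\cap\mathfrak m$, and define
$$
\nu_g(a)=\sup_{x\in S_g}|\tau(ax)|=\sup_{x\in S_g}\operatorname{Re}\tau(ax)\qquad(a\in A_+).
$$

**Lemma 3.** *Each $\nu_g$ is a trace on $A$. It satisfies $\nu_g\le\tau|_A$ and $\nu_{sgs^{-1}}\circ\alpha_s=\nu_g$ for all $s\in\Gamma$.*

*Proof.* As a supremum of continuous seminorms, $\nu_g$ is lower semicontinuous, homogeneous and subadditive. The inequality follows from $|\tau(ax)|\le\tau(a)\|x\|$ for $\tau(a)<\infty$. The identity holds because conjugation by $U_s$ preserves $\tau$ and maps $S_g$ onto $S_{sgs^{-1}}$.

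Let $z_1,\dots,z_k\in A$ and $x_1,\dots,x_k\in S_g$, and use the notation (3). The row $(v_1,\dots,v_k)$ is a contraction, so $\sum_jv_jx_jv_j^*\in S_g$. Hence
$$
\nu_g(c)\ge\operatorname{Re}\tau\Big(c\sum_jv_jx_jv_j^*\Big)=\sum_j\operatorname{Re}\tau(z_j^*hz_j\,x_j).
$$
Let $\theta\to0$ and then take the supremum over the $x_j$. This gives
$$
\nu_g\Big(\sum_jz_jz_j^*\Big)\ge\sum_j\nu_g(z_j^*z_j).
$$
The case $k=1$, applied to $z$ and to $z^*$, gives $\nu_g(zz^*)=\nu_g(z^*z)$. The case $k=2$, with $z_1,z_2\ge0$, gives superadditivity. ∎

**The traces $\nu_g$ vanish for $g\notin R$.** Let $a$ be balanced, and take $s_1,\dots,s_n$ from Proposition 1 for $F=\{g\}$ and a given $\varepsilon>0$. By Lemma 3,
$$
\nu_g(a)=\nu_{s_igs_i^{-1}}(\alpha_{s_i}(a))=\nu_{s_igs_i^{-1}}(a)\quad\text{for every }i.
$$
Averaging over $i$, we obtain
$$
\nu_g(a)=\sup\Big\{\operatorname{Re}\tau\Big(a\cdot\frac1n\sum_ix_i\Big):x_i\in S_{s_igs_i^{-1}}\Big\}\le\varepsilon\,\tau(a).
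$$
Thus $\nu_g(a)=0$. The closed ideal $\{z:\nu_g(z^*z)=0\}$ therefore contains every balanced element. By hypothesis it is $A$, so $\nu_g=0$.

**The trace $\tau$ factors through $E_R$.** Let $(w_\iota)$ be an approximate unit of $A$ consisting of positive contractions in $\mathfrak m$. For $y\in B_g$ with $g\notin R$, we have $yw_\iota\in B_g\cap\mathfrak m$. Since $\nu_g=0$, this gives $\tau(w_\iota yw_\iota)=0$. By linearity and continuity,
$$
\tau(w_\iota yw_\iota)=\tau(w_\iota E_R(y)w_\iota)\qquad(y\in B).
$$
For $y\ge0$ we have $\tau(w_\iota yw_\iota)=\tau(y^{1/2}w_\iota^2y^{1/2})\le\tau(y)$. Lower semicontinuity then yields
$$
\tau(y)=\lim_\iota\tau(w_\iota yw_\iota). \tag{4}
$$
Applying (4) to $y$ and to $E_R(y)$ proves that $\tau=\tau\circ E_R$.

**Suzuki's hypothesis implies ours.** Let $a\in\mathcal I(\alpha,\tau|_A)$, and let $\nu\le\tau|_A$ be a trace. On each of $\operatorname{Her}(a)$ and $\operatorname{Her}(\alpha_s(a))$, the trace $\nu$ is bounded. By Cauchy–Schwarz it is $\|\cdot\|_\tau$-continuous there. So (1) gives
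$$
\nu(a)=\lim_n\nu(a^{1/2}v_n^*v_na^{1/2})=\lim_n\nu(v_nav_n^*)=\nu(\alpha_s(a)),
$$
and $a$ is balanced. Finally, a subset of $A$ whose strict closure contains $1$ generates $A$ as a closed ideal. ∎

## 6. The applications

In a simple C\*-algebra, every positive element of norm one is completely full. So Theorem A shows that $B$ is simple whenever $A$ is simple and $\Gamma$ is C\*-simple. The corresponding statement for traces, also from [S], now needs no comparison theory.

**Corollary C.** *Suppose that $R=\{e\}$, that $A$ has exactly one proper trace $\sigma$ up to scaling, and that $\sigma$ is $\alpha$-invariant. Then $\sigma\circ E$ is the only proper trace on $B$ up to scaling.*

*Proof.* The weight $\sigma\circ E$ is nonzero and lower semicontinuous. It is densely defined, being finite on $wyw$ for $w\in\operatorname{Ped}(A)_+$ and $y\in B_+$. It is tracial by the invariance of $\sigma$ and the norm-convergent Parseval expansions
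$$
E(yy^*)=\sum_ga_ga_g^*,\qquad E(y^*y)=\sum_g\alpha_g^{-1}(a_g^*a_g),\qquad a_g=E(yU_g^*).
$$

Let $\tau$ be any proper trace on $B$. Its restriction to $A$ is densely defined. The restriction is nonzero by (4), since $\tau(w_\iota yw_\iota)\le\|y\|\tau(w_\iota^2)$ for $y\ge0$. So $\tau|_A=t\sigma$ for some $t>0$.

Every trace $\nu\le t\sigma$ is zero or proper. It is therefore a multiple of $\sigma$, and so it is invariant. Hence every element of $\operatorname{Ped}(A)_+$ is balanced, and Theorem B gives $\tau=t\,\sigma\circ E$. ∎

A unimodular locally compact group has the *unique trace property* if, up to scaling, the Plancherel weight is the only proper trace on its reduced C\*-algebra.

**Theorem D** ([S, Main Theorem 3]). *Let $N$ be an open normal subgroup of a locally compact group $G$.*

1. *If $N$ and $G/N$ are C\*-simple, then so is $G$.*
2. *If $N$ and $G$ are unimodular, and $N$ and $G/N$ have the unique trace property, then so does $G$.*

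*Proof.* We follow Suzuki's deduction. Put $\Gamma=G/N$ and $A=C_r^*(N)\subset C_r^*(G)$. Choose coset representatives $\tilde g$ with $\tilde e=e$, and set
$$
U_g=\lambda_G(\tilde g),\qquad\alpha_g=\operatorname{Ad}U_g|_A,\qquad u(g,s)=U_gU_sU_{gs}^*.
$$
The unitary $L^2(N)\otimes\ell^2\Gamma\to L^2(G)$ given by $\xi\otimes\delta_t\mapsto U_{t^{-1}}^*\xi$ puts $A$ and the $U_g$ in the form (2). The translates of $C_c(N)$ span $C_c(G)$, so $C_r^*(G)\cong B$. Part 1 now follows from Theorem A.

For part 2, the vector $\delta_R\in\ell^2(\Gamma/R)$ defines a tracial state $\lambda_g\mapsto1_R(g)$ on $C_r^*(\Gamma)$. Uniqueness forces $R=\{e\}$. Since $G$ is unimodular, conjugation preserves its Haar measure, and hence that of the open subgroup $N$. Thus $\alpha$ preserves the Plancherel weight of $N$. By Corollary C, $C_r^*(G)$ has only one proper trace up to scaling, which must be its Plancherel weight. ∎
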